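\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lm}{L^{(m)}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cox}{\operatorname{cox}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Enumerative properties of clusters\\ in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapoton's identity between the $F$-triangle of clusters and the
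$M$-triangle of noncrossing partitions, known for finite Coxeter
groups, is extended to every Coxeter group of finite rank and every
Fuss parameter. It holds exactly after truncation by any finite Bruhat
ideal of reflections. In affine types it also holds for orbits under
the Coxeter element, and both triangles are then computed in closed form.

\medskip\noindent
Keywords and Phrases: Cluster complex, noncrossing partition,
M\"obius function, infinite Coxeter group
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In \cite{chapoton}, F.~Chapoton conjectured that a change of variables
turns the $F$-triangle of the cluster complex of a finite root system
\cite{FZ} into the $M$-triangle, which records the M\"obius function of
the lattice of noncrossing partitions. C.~Athanasiadis \cite{atha}
proved this for all finite Coxeter groups. D.~Armstrong
\cite{armstrong} proposed a version with a Fuss parameter $m$, which was
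established through the work of C.~Krattenthaler \cite{kratt} and
E.~Tzanaki \cite{tzanaki}. P.~Biane and M.~Josuat-Verg\`es \cite{BJV}
later reproved and refined the original identity, and an analogue for
other finite complexes was conjectured in \cite{GM}.

Clusters and noncrossing partitions have also been studied for infinite
Coxeter groups, see \cite{IT,IS,BRT,RS} and more recently
\cite{gobet,YZ}. There the poset need not be a lattice \cite{MS}, it has
infinite intervals, and neither triangle is defined. We know of no
earlier form of the identity in this setting.

This article has two main results. Theorem~\ref{main} removes the
finiteness hypothesis on the group. Both objects are filtered by the
finite Bruhat ideals of reflections, and the identity holds at every step
of the filtration, for every $m$. For a finite group, the last step is
the known theorem. Theorem~\ref{affine} concerns affine groups, where
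orbits can be counted without any truncation. It gives both triangles by
one formula in the ranks of the tubes.

The two partial orders used in the proof were defined for finite groups
in \cite{BJV}, and the idea of applying them to the triangles comes from
there. To handle them in general, we use perpendicular categories in the
manner of A.~Schofield \cite{schofield}, the bijection of C.~Ingalls and
H.~Thomas \cite{IT}, and E.~Heng's representations of Coxeter quivers in
fusion categories \cite{heng}.

\section{Clusters, noncrossing partitions and their truncations}

Let $(W,\{s_1,\dots,s_n\})$ be a Coxeter system, let $k_{ij}$ be the
order of $s_is_j$ and let $c=s_1\cdots s_n$. The geometric
representation $V$ has a basis of simple roots $\alpha_i$, with
$(\alpha_i,\alpha_j)=-2\cos(\pi/k_{ij})$. The reflection with root
$\beta$ is written $t_\beta$. The \emph{Euler form} on $V$ is given by
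$\la\alpha_i,\alpha_i\ra=1$ and, for $i<j$, by
$\la\alpha_i,\alpha_j\ra=(\alpha_i,\alpha_j)$ and
$\la\alpha_j,\alpha_i\ra=0$.

Let $L$ be the interval $[1,c]$ in the absolute order, graded by the
reflection length $\rk$. A sequence $(w_1,\dots,w_m)$ is \emph{reduced}
if its product lies in $L$ and has rank $\sum\rk w_j$. For $m\ge1$, the
reduced sequences of length $m$, ordered componentwise, form a lower
ideal $\Lm$ of $L^m$, graded by $\sum\rk w_j$. For $w\in L$, let $W_w$ be
the group generated by the reflections $t\le w$, and let $\Pi(w)$ be its
canonical set of simple roots \cite{dyer1}. For $w\in\Lm$, let $\Pi(w)$
be the union of the $\Pi(w_j)$.

A \emph{positive cone} is a set $\sigma$ of positive roots, with
$(\beta,\beta')\ge0$ for all $\beta,\beta'\in\sigma$, whose reflections
form a reduced sequence in some order. We shall see in
Section~\ref{stable} that their product $b(\sigma)$ does not depend on
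this order, and that the Euler form is nondegenerate on the span of
$\sigma$. This span thus has a dual basis, defined by
$\la\beta,\gamma^*\ra=\delta_{\beta\gamma}$ for $\beta,\gamma\in\sigma$.
Let $\Pi(\sigma)$ be the set of those $\gamma^*$ which are positive roots.

A \emph{cone} of the complex $\Delta^{(m)}$ is a tuple
$(\sigma_1,\dots,\sigma_m;J)$. Here the $\sigma_j$ are positive cones,
the sequence $(b(\sigma_1),\dots,b(\sigma_m))$ is reduced, and $J$ is a
set of roots $-\alpha_i$ such that $\alpha_i$ occurs in no root of any
$\sigma_j$. For $W$ finite and $c$ bipartite, this is the description by
Brady--Watt and Tzanaki \cite{BW,tzanaki} of the generalized cluster
complex of \cite{FR}, up to the numbering of the colours.

Let us call a set $\Sigma$ of positive roots an \emph{ideal} if it
contains the positive root $\gamma$ whenever $\beta\in\Sigma$ and
$t_\gamma$ is below $t_\beta$ in the Bruhat order. For instance, the
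reflections of length at most $d$ in the $s_i$ give a finite ideal, and
these ideals exhaust the positive roots. Let $\Lm_\Sigma$ be the subposet
of all $w$ with $\Pi(w)\subseteq\Sigma$. Let $\Delta^{(m)}_\Sigma$ be the
set of cones with $\Pi(\sigma_j)\subseteq\Sigma$ for all $j$. Put
\begin{equation}
F_\Sigma(x,y)=\sum_{(\sigma;J)\in\Delta^{(m)}_\Sigma}
x^{|\sigma_1|+\dots+|\sigma_m|}y^{|J|},\qquad
M_\Sigma(x,y)=\sum_{a\le b\ \mathrm{in}\ \Lm_\Sigma}
\mu_\Sigma(a,b)x^{\rk b}y^{\rk a},
\end{equation}
where $\mu_\Sigma$ is the M\"obius function of the poset $\Lm_\Sigma$.

\begin{theorem}\label{main}
For every $W$, $c$, $m$ and every finite ideal $\Sigma$, the sets
$\Lm_\Sigma$ and $\Delta^{(m)}_\Sigma$ are finite, and
\begin{equation}\label{FM}
(1-y)^nF_\Sigma\Big(\frac{x+y}{1-y},\frac{y}{1-y}\Big)=M_\Sigma(-x,-y/x).
\end{equation}
\end{theorem}

As an example, take $n=3$, $m=1$, all $k_{ij}=\infty$ for $i\ne j$, and
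the reflections of length at most $3$. The truncated poset has $1,9,11,1$
elements in ranks $0,1,2,3$, with $28$ relations between the two middle
ranks. Hence $\mu_\Sigma(1,c)=-9$. The coefficients of $F_\Sigma$, with
rows indexed by the powers of $x$, are
\[
\begin{bmatrix}1&3&3&1\\9&12&3\\17&9\\9\end{bmatrix}.
\]
In general $\Lm_\Sigma$ is not self-dual and $\Delta^{(m)}_\Sigma$ is not
a subcomplex. Some hypothesis on $\Sigma$ is needed, since (\ref{FM})
fails in type $A_2$ for $\Sigma=\{\alpha_1+\alpha_2\}$.

The proof occupies the next four sections.

\section{Stable subcategories}\label{stable}

Let us first recall some facts on the category $\cH$ of
finite-dimensional complex representations of a finite acyclic quiver
\cite{CB,GL,IT,HK}. We write $\Ext$ for $\Ext^1$. A subcategory is
\emph{exceptional} if it is generated by an exceptional sequence under
kernels, cokernels and extensions. Such a subcategory $\cA$ is again the
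category of representations of an acyclic quiver, with the same $\Hom$
and $\Ext$. The perpendicular categories $\lp\cA$ and $\cA^\perp$, defined
by the vanishing of both $\Hom$ and $\Ext$, are exceptional. One has
$(\lp\cA)^\perp=\cA=\lp(\cA^\perp)$ and
$K_0(\cH)=K_0(\cA)\oplus K_0(\lp\cA)$. A rigid object is determined by its
class, and its distinct indecomposable summands can be ordered into an
exceptional sequence. The Coxeter transformation $\Phi$ is defined by
$\la u,\Phi v\ra=-\la v,u\ra$, where $\la\,,\ra=\dim\Hom-\dim\Ext$. For
an indecomposable $E$, the class $\Phi[E]$ is minus that of an injective
if $E$ is projective, and is $[\tau E]$ otherwise.

The following category comes from \cite{heng}; see \cite{EGNO} for fusion
categories. Choose a fusion category $\cC$ whose objects are self-dual,
with objects $X_{ij}$ of Frobenius--Perron dimension
$d(X_{ij})=2\cos(\pi/k_{ij})$ for $i<j$. One can take a Deligne product
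of $\mathfrak{sl}_2$ fusion categories of levels $k_{ij}-2$, using $0$
when $k_{ij}=2$ and $\mathbf1\oplus\mathbf1$ when $k_{ij}=\infty$. Let
$\cH$ be the category of families of objects $M_1,\dots,M_n$ of $\cC$
with maps $X_{ij}\otimes M_i\to M_j$. As $\cC$ is semisimple, these are
the representations of an acyclic quiver with vertices $(i,Y)$, for $Y$
simple in $\cC$. Each functor $-\otimes Y$ on $\cH$ is exact and adjoint
to itself, for $\Hom$ and therefore for $\Ext$.

Put $|\cC|=\sum_Yd(Y)^2$. The operator
$\pi=|\cC|^{-1}\sum_Yd(Y)[-\otimes Y]$ on $K_0(\cH)\otimes\mathbb R$ is
self-adjoint for $\la\,,\ra$. It is idempotent, because multiplication by
$X$ scales $\sum d(Y)Y$ by $d(X)$. Its image has the basis
$|\cC|^{-1/2}\sum_Yd(Y)[S_{i,Y}]$, where the $S_{i,Y}$ are the simple
objects. Sending this basis to the $\alpha_i$ identifies the image with
$V$ and its Euler form.

Let us call a subcategory \emph{stable} if it is exceptional and closed
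under all $-\otimes Y$. For such an $\cA$, let $V_\cA\subseteq V$ be the
span of $\pi K_0(\cA)$ and let $\rk\cA=\dim V_\cA$. Perpendiculars of
stable subcategories are stable, and only $0$ has rank $0$. Hence strict
inclusions increase the rank. A sequence $(\cA_1,\dots,\cA_k)$ of stable
subcategories is \emph{semi-orthogonal} if $\cA_i\subseteq\cA_j^\perp$ for
$i<j$. It then generates a stable subcategory $\cA_1\vee\dots\vee\cA_k$
of rank $\sum\rk\cA_i$.

\begin{lemma}\label{blocks}
The simple objects of a stable $\cA$ split into $\rk\cA$ \emph{blocks},
such that the stable Serre subcategories of $\cA$ are those generated by
unions of blocks. The blocks generate semisimple categories, which can
be ordered into a semi-orthogonal sequence.
\end{lemma}
\begin{proof}
In the basis of simple objects of $\cA$, the matrix of $\pi$ is
nonnegative and idempotent, with positive diagonal. Positivity of an
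entry is therefore a preorder, whose classes are the blocks. The diagonal
submatrices $\pi_{aa}$ are positive and idempotent, so of rank one. For
blocks $a\ne b$ one has
$\pi_{ab}\ge\pi_{aa}\pi_{ab}+\pi_{ab}\pi_{bb}$. Hence
$Z=\pi_{aa}\pi_{ab}\pi_{bb}$ satisfies $Z\ge2Z$, so $Z$ and $\pi_{ab}$
vanish. This proves the first assertion.

Let $\cE$ be generated by a block. Its Coxeter transformation commutes
with $\pi$, so it acts on the line $V_\cE$ by a scalar. All the $\pi[E]$
with $0\neq E\in\cE$ lie on one open half-line. A projective shows that
the scalar is negative, and a non-projective indecomposable would show
that it is positive. Thus $\cE$ is semisimple.

If $P$ is simple projective in $\cA$, the objects $P\otimes Y$ are
projective and semisimple. So the whole block of $P$ is projective. Put
it last and proceed by induction.
\end{proof}

A stable $\cE$ of rank one is thus semisimple. Let $\beta(\cE)$ be the
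positive multiple of the $\pi[E]$ with $\la\beta,\beta\ra=1$. We identify
a block with the category it generates, and write $\Pi(\cA)$ for the set
of vectors attached to the blocks of $\cA$.

For stable $\cA\subseteq\cB$, the \emph{hull} $h_\cB(\cA)$ is the Serre
subcategory of $\cB$ generated by $\cA$. It is stable. Write
$\cA\sqsubset\cB$ if the hull is $\cA$, and $\cA\ll\cB$ if it is $\cB$.
The latter means that $\lp\cA$ contains no nonzero projective of $\cB$.
Both relations are partial orders. The next two lemmas hold, with the
same proofs, inside any stable subcategory in place of $\cH$.

\begin{lemma}\label{pair}
Let $(\cA,\cB)$ be semi-orthogonal with $\cA\vee\cB\ll\cH$. There is a
unique semi-orthogonal pair $(\cA',\cB')$ generating $\cH$ with
$\cA\ll\cA'$ and $\cB\ll\cB'$. It consists of the hull of $\cA$ in
$\cB^\perp$ and the hull of $\cB$ in $\lp\cA$.
\end{lemma}
\begin{proof}
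Let $\cA'$ and $\cB'$ be these hulls. Let $A'\in\cB^\perp$ be a subobject
of some $A\in\cA$, and let $B'\in\lp\cA$ be a subobject of some
$B\in\cB$. Then $\Hom(B',A')$ embeds in $\Hom(B',A)=0$. By heredity,
$\Ext(B',A')$ is a quotient of $\Ext(B,A')=0$. Such subobjects generate
the hulls, so $\cA'\subseteq\cB'^\perp$.

Suppose that this inclusion is strict. As $\cA'$ is a Serre subcategory
of $\cB'^\perp$, some nonzero projective $Q$ of $\cB'^\perp$ lies in
$\lp\cA'$. Write $\lp\cA'$ as the category of modules over an algebra
$\Lambda$. Its Serre subcategory $\cB'$ consists of the modules killed by
an idempotent $\epsilon$. The module
$Q'=Q\epsilon\otimes_{\epsilon\Lambda\epsilon}\epsilon\Lambda$ has a
presentation by sums of copies of $\epsilon\Lambda$, so it lies in
$\lp\cB'$. The natural map $Q'\to Q$ has kernel and cokernel in $\cB'$,
and $Q\notin\cB'$, so $Q'\ne0$.

Since $Q'$ lies in $\lp(\cA\vee\cB)$, it has no summand which is
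projective in $\cH$. The Auslander--Reiten formulas in $\cH$ then give
$\tau Q'\in\cB'^\perp$ and
\[
0\ne\Ext(Q',\tau Q')\simeq\Ext(Q,\tau Q')=0 .
\]
This contradiction proves that $\cA'=\cB'^\perp$. Any other solution is
contained termwise in $(\cA',\cB')$, hence equal to it by rank.
\end{proof}

\begin{lemma}\label{boole}
The stable $\cB$ with $\cA\ll\cB$ form under inclusion a Boolean lattice
with maximum $h_\cH(\cA)$, graded by $\rk\cB-\rk\cA$.
\end{lemma}
\begin{proof}
They all lie in $h_\cH(\cA)$, so one may assume that $\cA\ll\cH$. For
$\cB\supseteq\cA$, apply Lemma~\ref{pair} to $(\cA,\lp\cB)$. It shows
that $h_\cB(\cA)$ is the right perpendicular of the hull of $\lp\cB$ in
$\lp\cA$. Hence $\cA\ll\cB$ if and only if $\lp\cB\sqsubset\lp\cA$. Now
use Lemma~\ref{blocks}.
\end{proof}

Let $(\cE_1,\dots,\cE_k)$ be a semi-orthogonal sequence with terms of
rank one, generating $\cA$. Put $\beta_i=\beta(\cE_i)$ and
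$g=t_{\beta_1}\cdots t_{\beta_k}\in GL(V)$. The matrix
$\la\beta_i,\beta_j\ra$ is upper unitriangular. For $v\in V$ one has
$v-gv=\sum a_i\beta_i$ with
$a_i=(\beta_i,v)-\sum_{j>i}a_j\la\beta_i,\beta_j\ra$. In other words,
\begin{equation}\label{cox}
v-gv\in V_\cA\qquad\text{and}\qquad
\la u,gv\ra=-\la v,u\ra\quad\text{for all }u\in V_\cA .
\end{equation}
So $g$ depends only on $V_\cA$, and acts there as the Coxeter
transformation of $\cA$. Let us denote it by $\cox\cA$. Note that
$\cox\cH=c$.

\begin{lemma}\label{roots}
If $\cE\subseteq\cA$ has rank one, then $\beta(\cE)$ is the image of an
element of $\Pi(\cA)$ under the group generated by the $t_\gamma$,
$\gamma\in\Pi(\cA)$. In particular it is a positive root of $W$.
\end{lemma}
\begin{proof}
We use induction on the largest length in $\cA$ of a simple object of
$\cE$. If $\cE$ is not a block of $\cA$, Lemma~\ref{boole} gives
$\cB\subseteq\cA$ of rank two with $\cE\ll\cB$. No simple object of $\cE$
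is simple in $\cB$, since $\cE$ would then be its block. So each simple
object of $\cB$ is a proper subquotient of one of $\cE$, and the induction
hypothesis applies to the blocks of $\cB$. It remains to treat the case
$\cA=\cB$.

Write $\Pi(\cB)=\{\gamma,\gamma'\}$, with $g=\cox\cB=t_\gamma t_{\gamma'}$
and $a=-(\gamma,\gamma')$. For $P$ indecomposable projective in $\cB$,
the form $\la\pi[P],\cdot\ra$ kills $\gamma$ or $\gamma'$, so $\pi[P]$ is
proportional to $\gamma'$ or to $t_{\gamma'}\gamma$. Applying powers of
$g$ settles the case where a simple object of $\cE$ is preprojective or
preinjective in $\cB$. Otherwise, for all $k\in\ZZ$, the vector
$g^k\beta(\cE)=z_{-2k}\gamma+z_{1-2k}\gamma'$ has nonnegative
coordinates. They satisfy $z_{j-1}+z_{j+1}=az_j$ and
$z_j^2-z_{j-1}z_{j+1}=1$. Then $\log z_j$ is nonnegative and strictly
concave on $\ZZ$, which is impossible.
\end{proof}

For Weyl groups, the next statement corresponds to the results of
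\cite{IT,IS,HK}.

\begin{prop}\label{dico}
The map $\cox$ is an isomorphism of graded posets from the stable
subcategories onto $L$, with inverse denoted by $w\mapsto\cA_w$. Reduced
sequences correspond to semi-orthogonal ones, products correspond to
$\vee$, and $\Pi(w)=\Pi(\cA_w)$.
\end{prop}
\begin{proof}
First, $\beta(\cE)$ determines $\cE$. Indeed, an equality
$\beta(\cE)=\beta(\cE')$ equates two positive real combinations of the
classes of the simple objects of $\cE$ and of $\cE'$. There is then such
an equality with positive integer coefficients. The two corresponding
rigid objects are isomorphic, so $\cE=\cE'$.

By Lemma~\ref{roots}, each semi-orthogonal sequence of $n$ terms of rank
one gives a factorization of $c$ into $n$ reflections. Two adjacent terms
$(\cE,\cE')$ generating $\cB$ can be replaced by
$(\cE',\lp\cE'\cap\cB)$ or by $(\cE^\perp\cap\cB,\cE)$. The product is
unchanged, so these are the two Hurwitz moves. In every Coxeter group,
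$\rk c=n$ and Hurwitz moves act transitively on the factorizations of $c$
into $n$ reflections \cite{IS}. Our sequences are therefore in bijection
with these factorizations.

Every semi-orthogonal sequence can be completed by a perpendicular and
refined by Lemma~\ref{blocks}. Every reduced sequence can likewise be
completed and refined. So $\cox$ maps onto $L$ and preserves ranks. If
$\cox\cA=\cox\cA'$, the blocks of $\cA'$ followed by those of $\lp\cA$
give a factorization of $c$. They form thus a semi-orthogonal sequence,
whence $\cA'\subseteq\cA$ and $\cA'=\cA$. The assertions on sequences
follow. So does the one on the order, since $u\le w$ means that
$(u,u^{-1}w)$ is reduced.

By Lemma~\ref{roots}, the reflections of $\Pi(\cA_w)$ generate $W_w$.
Let $\gamma$ precede $\gamma'$ in $\Pi(\cA_w)$, let
$a=-(\gamma,\gamma')$, and let $N$ be the matrix of dimensions of $\Ext$
between their blocks. On the spans of these blocks, $\pi$ is the
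orthogonal projection onto $\gamma$ and onto $\gamma'$. As $\pi$ is
self-adjoint, $N\gamma'=a\gamma$ and $N^t\gamma=a\gamma'$ in
coordinates. These vectors are positive, so $a$ is the norm of the
integer matrix $N$. By Kronecker's theorem \cite[Chapter~1]{GHJ}, either
$a\ge2$ or $a=2\cos(\pi/k)$ for an integer $k\ge2$. This is Dyer's
criterion \cite{dyer1} for $\Pi(\cA_w)$ to be the canonical simple system.
\end{proof}

In particular, $w$ is determined by $\Pi(w)$. Hence $\Lm_\Sigma$ is finite
when $\Sigma$ is.

\section{Two partial orders}

Let us transport hulls and the orders $\sqsubset$ and $\ll$ to $L$, and
extend them componentwise to $\Lm$. For $a\le b$, the hull $h_b(a)$ is
the least $x\in[a,b]$ with $x\sqsubset b$, and also the greatest
$x\in[a,b]$ with $a\ll x$. For $x\in[a,b]$, the relation $a\sqsubset b$
implies $a\sqsubset x$, and $a\ll b$ implies $x\ll b$.

Let $\supp e$ be the set of $\alpha_i$ occurring in the roots of
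$\Pi(e)$, and let $\nu(e)=|\supp e|-\rk e$.

\begin{prop}\label{orders}
The two orders on $\Lm$ satisfy the following.
\begin{enumerate}
\item For $a\le b$, there is a unique $e$ with $a\ll e\sqsubset b$.
\item All intervals of either order are Boolean lattices, graded by $\rk$.
\item One has $\sum_{a\sqsubset e}z^{\rk a}=(1+z)^{\rk e}$ and
$\sum_{b\gg e}z^{\rk b-\rk e}=(1+z)^{\nu(e)}$.
\item If $\Sigma$ is an ideal, $e\in\Lm_\Sigma$ and $a\sqsubset e\ll b$,
then $a$ and $b$ lie in $\Lm_\Sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
In (1), $e$ must be $h_b(a)$. As $\Lm$ is a lower ideal of $L^m$,
Lemmas~\ref{blocks} and~\ref{boole} give (2) and the first sum in (3).

If $e\ll b$, then $e_1\cdots e_m\ll b_1\cdots b_m$, since the hull of the
first product in the second contains every $b_j$. Conversely, each
$w\gg e_1\cdots e_m$ comes from a unique $b\gg e$. This follows from
Lemma~\ref{pair}, applied in $\cA_w$ to the pair $(e_1,e_2\cdots e_m)$,
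and from induction on $m$. The second sum is then given by
Lemma~\ref{boole}.

In (4), one has $\Pi(a)\subseteq\Pi(e)$. Each $\gamma\in\Pi(b_j)$ occurs
in the expansion of some $\beta\in\Pi(e_j)$ in the basis $\Pi(b_j)$. So
$t_\gamma$ is below $t_\beta$ in the Bruhat order of $W_{b_j}$. This
order is contained in the Bruhat order of $W$ \cite{dyer2}, hence
$\gamma\in\Sigma$.
\end{proof}

\section{The $F$-triangle}

We need the following result of Ingalls and Thomas \cite[\S2]{IT}. Let
$\cB$ be the category of representations of an acyclic quiver. Write a
basic tilting object as $G=G'\oplus G''$, where $G''$ collects the
indecomposable summands which are quotients of sums of the others. Then
$G\mapsto\cA=G''^\perp$ is a bijection onto the exceptional subcategories
lying in no proper Serre subcategory of $\cB$. Moreover $G'$ is a
projective generator of $\cA$, and $G$ is the sum of the indecomposable
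$\Ext$-projectives in the class of quotients of objects of $\cA$.

\begin{lemma}\label{cones}
There is a bijection $\sigma\mapsto(e(\sigma),b(\sigma))$ from positive
cones onto pairs $e\ll b$ in $L$, such that $\Pi(\sigma)=\Pi(e(\sigma))$.
\end{lemma}
\begin{proof}
Call a basic rigid object $G$ stable if every $G\otimes Y$ is a sum of
summands of $G$. As in Lemma~\ref{blocks}, its indecomposable summands
then split into blocks. Each block generates a stable subcategory of rank
one, of which it is the set of simple objects. Some summand has no
nonzero map to the other summands, and by adjunction its block has none
to the other blocks. By induction, the blocks can be ordered
semi-orthogonally. Their roots thus form a positive cone $\sigma$, which
determines $G$, and $G$ is tilting in $\cB=\cA_{b(\sigma)}$.

The bijection of Ingalls and Thomas respects stability. If $\cA$ is
stable, then so is $G$, by exactness and adjunction. Conversely, let $G$
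be stable. A summand of $G''$ is a quotient of a sum of objects from
other blocks, and the same then holds for its whole block. So $G''$ and
$\cA$ are stable. Stable rigid objects are therefore in bijection with
pairs $\cA\ll\cB$.

Let us compute the dual basis. The blocks of $G'$ are the projective
covers of the blocks of $\cA$. Let $\beta\in\sigma$ and
$\gamma\in\Pi(\cA)$ correspond in this way. Then $\la\beta',\gamma\ra=0$
for all other $\beta'\in\sigma$. Moreover $\beta$ is $\lambda\gamma$ plus
a combination of later elements of $\Pi(\cA)$, with $\lambda>0$. Hence
$\la\beta,\gamma\ra=\lambda$ and $1=\la\beta,\beta\ra=\lambda^2$, so
$\beta^*=\gamma$. Now let $\beta$ come from a block of $G''$, and let
$\cE$ be the right perpendicular in $\cB$ of the other blocks of $G$. The
block of $\beta$ has no nonzero map to $\cE$, so $\beta^*$ is a negative
multiple of $\beta(\cE)$. Thus $\Pi(\sigma)=\Pi(\cA)$.

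It remains to see that every positive cone comes from a rigid object.
Let $(\cE,\cE')$ be a semi-orthogonal pair with terms of rank one,
generating $\cB$, with $\la\beta(\cE),\beta(\cE')\ra\ge0$. We must show
that $\Ext(\cE,\cE')=0$. If $\cE\ll\cB$, the associated tilting object
has blocks $\cE$ and $\cE'$, and we are done. Otherwise $\cE$ is a block
of $\cB$. If it is the last one, it is projective. If it is the first
one, then $\cE'$ is the last. In that case $\Hom(\cE,\cE')=0$, and the
inequality forces $\Ext(\cE,\cE')=0$.
\end{proof}

\begin{prop}\label{F}
For a finite ideal $\Sigma$, one has
\begin{equation}
F_\Sigma(x,y)=\sum_{e\in\Lm_\Sigma}x^{\rk e}(1+x)^{\nu(e)}
(1+y)^{n-\rk e-\nu(e)} .
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{cones}, the cones of $\Delta^{(m)}_\Sigma$ correspond to
triples $(e,b,J)$, where $e\in\Lm_\Sigma$, $e\ll b$ in $\Lm$, and $-J$ is
disjoint from $\supp b=\supp e$. Such a cone has $\rk b$ positive roots.
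Now apply Proposition~\ref{orders}(3).
\end{proof}

\section{The $M$-triangle and the homology of intervals}

\begin{prop}\label{M}
For a finite ideal $\Sigma$ and $a\le b$ in $\Lm_\Sigma$, one has
\begin{equation}
\mu_\Sigma(a,b)=(-1)^{\rk b-\rk a}\,
\#\{e\in\Lm_\Sigma\mid a\sqsubset e\ll b\}.
\end{equation}
\end{prop}
\begin{proof}
Consider the zeta matrices of the three orders on $\Lm_\Sigma$. By (1)
and (4) of Proposition~\ref{orders}, one has
$\zeta_\le=\zeta_\ll\,\zeta_\sqsubset$. By (2) and (4), the inverse of
each factor has the entry $(-1)^{\rk b-\rk a}$ on each of its relations
$(a,b)$. It remains to multiply these inverses in the opposite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{M} and~\ref{orders} give
\[
M_\Sigma(-x,-y/x)=\sum_{e\in\Lm_\Sigma}\ \sum_{a\sqsubset e\ll b}
x^{\rk b-\rk a}y^{\rk a}
=\sum_{e\in\Lm_\Sigma}(x+y)^{\rk e}(1+x)^{\nu(e)} .
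\]
By Proposition~\ref{F}, this is the left-hand side of (\ref{FM}).
\end{proof}

The truncated M\"obius numbers have a meaning for the whole poset $\Lm$,
thanks to the next statement. For the untruncated poset $L$ in finite and
affine types, compare the shellings of \cite{ABW,PS}.

\begin{prop}\label{homology}
Let $\Sigma$ be a finite ideal, let $a<b$ in $\Lm_\Sigma$ and let
$r=\rk b-\rk a$. The reduced homology of the open interval $(a,b)$ of
$\Lm_\Sigma$ is free and concentrated in degree $r-2$.
\end{prop}
\begin{proof}
Let $U$ be the set of $x\in(a,b)$ with $a\ll x$ or $x\sqsubset b$. If
$a<h_b(a)<b$, then $U$ is a cone with apex $h_b(a)$. Otherwise $U$ is the
proper part of a Boolean lattice, hence a sphere of dimension $r-2$.

Fix $N$ larger than the number of simple objects of $\cH$. Give $x$ the
weight $\sum_SN^{\operatorname{length}S}$, where $S$ runs over the simple
objects of all $\cA_{x_j}$ and lengths are taken in $\cH$. For $x\ne e$,
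each of the relations $x\sqsubset e$ and $e\ll x$ makes $x$ lighter than
$e$. Add the elements outside $U$ one at a time, by increasing weight.

When $e$ is added, all other $x\in(a,b)$ with $x\sqsubset e$ or $e\ll x$
are present. No $x$ with $x\ll e$ or $e\sqsubset x$ is present: such an
$x$ is heavier than $e$, and $x\in U$ would force $e\in U$. So
$x\mapsto h_e(x)$ is a deformation retraction of the lower link of $e$
onto $\{x\in(a,e)\mid x\sqsubset e\}$. This is a sphere of dimension
$\rk e-\rk a-2$ if $a\sqsubset e$, and has the minimum $h_e(a)$ otherwise.
Similarly $x\mapsto h_x(e)$ retracts the upper link onto
$\{x\in(e,b)\mid e\ll x\}$. This is a sphere of dimension
$\rk b-\rk e-2$ if $e\ll b$, and has the maximum $h_b(e)$ otherwise. Up
to homotopy, each step thus either changes nothing or attaches a cell of
dimension $r-2$.
\end{proof}

These complexes have dimension at most $r-2$, so enlarging $\Sigma$ is
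injective on homology. The homology of each interval of $\Lm$ is thus
filtered by free groups of finite rank $|\mu_\Sigma(a,b)|$, and
Theorem~\ref{main} computes the generating function of these ranks.

\section{Computation for affine types}

From now on $W$ is irreducible and affine. It is the Weyl group of a tame
hereditary algebra with Coxeter transformation $c$. The poset $L$ is that
of its exceptional subcategories \cite{HK}, and the roots of the atoms of
$L$ are the rescaled classes of exceptional modules. Let us recall the
following facts from \cite{DR} and \cite[\S10]{GL}. Orbits in $L$ are
taken under conjugation by $c$.

\begin{enumerate}
\item[(a)] The radical of $(\,,)$ is spanned by a positive vector
$\delta$. Put $\partial=\la\delta,\cdot\ra$. Some positive power of $c$
is $v\mapsto v+\kappa\,\partial(v)\delta$, with $\kappa>0$. As in
\cite{MS}, a root is \emph{horizontal} if $\partial$ vanishes on it, and
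$w\in L$ is horizontal if all of $\Pi(w)$ is.
\item[(b)] The non-horizontal atoms form $n$ infinite orbits. They are
represented by the $n$ atoms $t$ such that $ct$ does not have full support.
\item[(c)] There are mutually orthogonal cycles of positive roots, each
rotated by $c$, of lengths $p_i\ge2$ with $\sum(p_i-1)=n-2$. These are
the mouths of the non-homogeneous tubes. The positive roots of the
horizontal atoms are the sums of $\ell$ consecutive roots of a cycle,
$1\le\ell<p_i$. Removing at least one root from each cycle leaves a set
$\Pi(u)$, where $W_u$ is a product of groups of type $A$. Above each
horizontal element there is a least such $u$.
\item[(d)] If $t$ is the atom of such a sum, then $W_{ct}$ is the product
of a group of type $A_{\ell-1}$ and an irreducible affine group. The
cycle lengths of the latter are obtained by replacing $p_i$ by
$p_i-\ell$, a length $1$ being discarded.
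\item[(e)] If $\rho$ and $\gamma$ are roots of atoms, with $\rho$ positive
and horizontal, then $\la\rho,\gamma\ra\,\partial\gamma\ge0$ and
$\la\gamma,\rho\ra\,\partial\gamma\le0$.
\end{enumerate}

The complex $\Delta^{(1)}$ has a rotation $\tau$, induced by the
Auslander--Reiten translation, see also \cite{RS}. It agrees with $c$ on
all but finitely many vertices, and each infinite orbit of vertices
contains a negative simple root. Let $F^\infty(x)$ count the infinite
$\tau$-orbits of cones by dimension. No second variable is needed, as only
finitely many cones contain a negative root. Following Hall's formula for
the M\"obius function, put
\[
M^\infty(x,y)=\sum(-1)^kx^{\rk a_k}y^{\rk a_0},
\]
where the sum is over the infinite orbits of chains $a_0<\dots<a_k$ in $L$.

\begin{theorem}\label{affine}
Let
\begin{align*}
H(u,v)={}&u^2\prod_i\sum_k\binom{p_i-1}{k}\binom{p_i}{k}u^{p_i-1-k}v^k
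+v^2\prod_i\sum_k\binom{p_i-1}{k}\binom{p_i}{k}v^{p_i-1-k}u^k\\
&-(u-v)^2\prod_i\sum_k\binom{p_i-1}{k}^2u^{p_i-1-k}v^k .
\end{align*}
Then $F^\infty(x)=H(1+x,x)$ and $M^\infty(-x,-y/x)=H(1+x,x+y)$. In
particular
\[
(1-y)^nF^\infty\Big(\frac{x+y}{1-y}\Big)=M^\infty(-x,-y/x).
\]
\end{theorem}

For $\widetilde A_2$, this gives $F^\infty=3x+9x^2+6x^3$. In general the
leading coefficient is $2\prod\binom{2p_i-1}{p_i}$. This product already
appears in the count of affine clusters by Z.~Greenberg and D.~Kaufman
\cite{GK}, who divide by a different cyclic group.

The theorem will follow from a count of all chains by their ranks. Let
$\mathcal G$ be the set of reduced sequences $g=(g_0,\dots,g_m)$ with
product $c$, with weights $x^g=\prod x_j^{\rk g_j}$. Call $g$ \emph{free}
if its orbit is infinite and \emph{periodic} otherwise.

By (c), only finitely many $g$ have a single non-horizontal factor, so
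these are periodic. If $g$ has two non-horizontal factors, then by
semi-orthogonality no $\Pi(g_j)$ has $\delta$ in its span, and $g$ is free
by (a). A non-horizontal atom $t\le g_j$, the index $j$ and a
factorization of $ct$ determine $g$. So by (b) there are finitely many
orbits. Let $A$ be the total weight of the periodic elements, and $B$ that
of the free orbits. Put
\[
E(z)=\prod_{j=0}^m(1+x_jz),\qquad
R_p(a,b)=[z^{p-1}]\frac{E(z)^p}{(1+az)(1+bz)},\qquad
K(a,b)=(a-b)^2\prod_iR_{p_i}(a,b).
\]

\begin{prop}\label{flag}
One has $B=\sum_{j<k}\big(K(x_j,0)+K(x_k,0)-K(x_j,x_k)\big)$.
\end{prop}

Three lemmas are needed. By Edelman's formula \cite{edelman}, the total
weight of factorizations in type $A_{\ell-1}$ is
$C_\ell=\frac1\ell[z^{\ell-1}]E(z)^\ell$. By Lagrange inversion, the
series $\theta=\sum_{\ell\ge1}C_\ell s^\ell$ satisfies $\theta=sE(\theta)$
and
\begin{equation}\label{lagrange}
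\sum_{p\ge1}R_p(a,b)\frac{s^p}{p}=
\frac{1}{a-b}\log\frac{1+a\theta}{1+b\theta}.
\end{equation}

\begin{lemma}\label{periodic}
One has $A=\sum_jK(x_j,0)$.
\end{lemma}
\begin{proof}
If $g_j$ is the only non-horizontal factor, the others form an arbitrary
reduced sequence of horizontal elements. Let us count these by
inclusion-exclusion over the elements $u$ of (c). The ways of removing
$k\ge1$ roots from a cycle of length $p$ contribute
$(-x_j)^{k-1}\frac pk[s^p]\theta^k$. By (\ref{lagrange}), the sum over $k$
is $R_p(x_j,0)$. The remaining factor $x_j^2$ comes from
$n=2+\sum(p_i-1)$.
\end{proof}

Let $D=\sum_j\partial/\partial x_j$ and $\Gamma=mA-B$. For a horizontal
atom $t$, define $A_{ct}$, $B_{ct}$ and $\Gamma_{ct}$ in the same way,
from the factorizations of $ct$ and their orbits under conjugation by
$ct$. The next lemma is an affine counterpart of the recursions by
rotation in \cite{FZ,FR,reading}.

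\begin{lemma}\label{flux}
One has $D\Gamma=m\sum_t\Gamma_{ct}$, where $t$ runs over the horizontal
atoms.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of reduced sequences $f=(f_0,\dots,f_m)$ of
rank $n-1$. Write $c=f_0\cdots f_m\,t_f$. Let $\beta_{m+1}$ be a root of
$t_f$ and put $\beta_j=f_j\beta_{j+1}$. The elements of $\mathcal G$ above
$f$ are the $g^j(f)$, obtained by replacing $f_j$ by
$f_jt_{\beta_{j+1}}=t_{\beta_j}f_j$. Let $\chi_j(f)$ be $1$ if
$f\ll g^j(f)$ and $0$ if $f\sqsubset g^j(f)$. By
Proposition~\ref{orders}(3), $\sum_j\chi_j(f)$ is $1$ if $f$ has full
support and $0$ otherwise. Let $Q$ be the weight of the elements without
full support, and $Q'$ that of the free orbits in $\mathcal P$ with $t_f$
horizontal. By (b), the free orbits in $\mathcal P$ have weight $Q+Q'$,
and the periodic elements have weight $\sum_tA_{ct}$.

Let us first study $\chi_j$ at the two ends of an orbit. Put
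$w=f_jt_{\beta_{j+1}}$, so that $\beta_j=-w\beta_{j+1}$. One has
$f_j\sqsubset w$ exactly when the category of the atom $t_{\beta_{j+1}}$
is projective in $\cA_w$, that is, when $w$ changes the sign of
$\beta_{j+1}$. So $\chi_j(f)=1$ if and only if $\beta_j$ and
$\beta_{j+1}$ have opposite signs. For $k\to\pm\infty$, the sign of
$c^k\beta_j$ is that of $\beta_j$ if this root is horizontal, and that of
$\pm\partial\beta_j$ otherwise. Hence $\chi_j(c^kfc^{-k})$ has limits
$\chi_j^\pm(f)$. Let $\eta_j(f)$ be $1$ if $\beta_j$ is horizontal and $0$
otherwise. Then
\begin{equation}\label{ends}
\chi_j^+-\chi_j^-=\eta_j-\eta_{j+1}.
\end{equation}
This is clear if $\eta_j=\eta_{j+1}$. Otherwise one may assume that the
horizontal root is positive. By (\ref{cox}), $\la\beta_{j+1},\beta_j\ra=1$.
So (e) gives $\partial\beta_j>0$ if $\eta_{j+1}=1$, and
$\partial\beta_{j+1}<0$ if $\eta_j=1$. This proves (\ref{ends}).

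Choose an integer function $q$ on the free elements of $\mathcal P$ and
$\mathcal G$ which increases by $1$ under conjugation by $c$. Consider the
pairs $f\sqsubset g$ in $\mathcal P\times\mathcal G$, with weight $x^f$.
For large $N$, those with $g$ periodic or $|q(g)|\le N$ have weight
\begin{equation}\label{count1}
DA+(2N+1)DB .
\end{equation}
Those with $f$ periodic or $|q(f)|\le N$ have weight
\begin{equation}\label{count2}
m\sum_tA_{ct}+(2N+1)m(Q+Q')+Q .
\end{equation}
The two sets differ only by pairs of free elements with $q$ near $\pm N$.
By (\ref{ends}), the difference of (\ref{count1}) and (\ref{count2}) is
\begin{equation}\label{diff}
\sum_fx^f\sum_{j=0}^m\big(\eta_j(f)-\eta_{j+1}(f)\big)
\big(q(g^j(f))-q(f)\big),
\end{equation}
where $f$ runs over the free orbits. Here $g^j(f)$ is free whenever
$\eta_j(f)$ or $\eta_{j+1}(f)$ is $1$, because horizontal atoms have
finite orbits.

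For $f$ free with $t=t_f$ horizontal, put
$f^{(j)}=(f_0,\dots,f_{j-1},tf_jt,\dots,tf_mt)$. The map
$f\mapsto f^{(j)}$ is a bijection onto the free elements with $\eta_j=1$.
It preserves weights and commutes with conjugation by $c$. Moreover
$g^j(f^{(j)})=g^j(f^{(j+1)})$. So (\ref{diff}) telescopes to
\[
\sum_fx^f\big(q(f)-q(tft)\big)=Q'-\sum_fx^f\big(q(\psi f)-q(f)\big).
\]
Here $f$ runs over the free orbits with $t=t_f$ horizontal, and
$\psi f=(ct)f(ct)^{-1}$.

The last sum is the weight of all such elements $f$ with
$q(f)\le0<q(\psi f)$, minus the weight of those with
$q(\psi f)\le0<q(f)$. Apply (a) to $c$ and to the affine component of
$ct$. As both preserve the root lattice, some positive powers of $c$ and
of $ct$ agree on the span of $\Pi(ct)$. So $q$ goes from $-\infty$ to
$+\infty$ along each $\psi$-orbit, and the last sum is $\sum_tB_{ct}$.

We have shown that (\ref{count1}) exceeds (\ref{count2}) by
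$Q'-\sum_tB_{ct}$ for all large $N$. Hence $DB=m(Q+Q')$ and
$DA=Q+Q'+\sum_t\Gamma_{ct}$, which gives the result.
\end{proof}

\begin{lemma}\label{series}
For $j\ne k$, one has
$DR_p(x_j,x_k)=mp\sum_{\ell=1}^{p-1}C_\ell R_{p-\ell}(x_j,x_k)$.
\end{lemma}
\begin{proof}
With $u=1/\theta$, the equation for $\theta$ reads
$1/s=u^{-m}\prod_i(u+x_i)$. Put $\omega=\sum_i1/(u+x_i)-m/u$. Logarithmic
differentiation gives $\omega\,(Du+1)=-m\theta$ and
$\omega\,s\partial_su=-1$. The derivation $D-m\theta s\partial_s$
therefore kills every $u+x_i$. For $(a,b)=(x_j,x_k)$, the right-hand side
of (\ref{lagrange}) is a function of $u+x_j$ and $u+x_k$, so it is killed
too. Now take the coefficient of $s^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flag}]
By Lemma~\ref{periodic}, the claim is that $\Gamma=\sum_{j<k}K(x_j,x_k)$.
We use induction on $n$, then on $m$. Both sides vanish for $m=0$. They
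have the same image under $D$, by Lemmas~\ref{flux} and~\ref{series},
facts (c) and (d), and the induction on $n$; note that $R_1=1$. Setting
$x_m=0$ turns $\Gamma$ into the polynomial $\Gamma+A$ for $m-1$. So the two
sides agree at $x_m=0$, by Lemma~\ref{periodic} and the induction on $m$.
A polynomial which is killed by $D$ and vanishes at $x_m=0$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
For $m=1$, Proposition~\ref{flag} says that $H(u,v)$ is the sum of
$u^{n-\rk e}v^{\rk e}$ over the infinite orbits in $L$.

There are finitely many $\tau$-orbits of cones, since the links of the
negative simple roots are finite. Far enough along an infinite orbit, in
either direction, the cones are positive and $\tau$ acts as $c$. As $c$
preserves the Euler form, it transports the dual bases, whose signs are
eventually constant by (a) and (c). So $e(\tau\sigma)=c\,e(\sigma)c^{-1}$
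there. The map $\sigma\mapsto e(\sigma)$ has finite fibres. It therefore
sends forward ends of orbits to forward ends of infinite orbits of $L$,
and backward ends to backward ends. Choose an element $e$ far forward on
each infinite orbit of $L$. The fibres of these elements together meet
each infinite $\tau$-orbit exactly once. Each $e$ has full support, so its
fibre has weight $x^{\rk e}(1+x)^{n-\rk e}$ by Lemma~\ref{cones} and
Proposition~\ref{orders}. Thus $F^\infty(x)=H(1+x,x)$.

Put $(u,v,w)=(1,y,-x)$. The value $B(v,w,\dots,w,u)$, with $k$ copies of
$w$, counts the infinite orbits of multichains $a_0\le\dots\le a_k$ with
weight $v^{\rk a_0}w^{\rk a_k-\rk a_0}$. A strict chain with $i$ steps
gives $\binom ki$ such multichains. So this is a polynomial in $k$, whose
value at $k=-1$ is $M^\infty(-x,-y/x)$. By Proposition~\ref{flag}, this
value is
\[
K(u,w)+K(v,w)-K(u,v),\qquad\text{computed with }
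E(z)=\frac{(1+uz)(1+vz)}{1+wz}.
\]
View $R_p(a,b)$ as a residue and substitute $z/(1-wz)$ for $z$. It becomes
$R_p(a-w,b-w)$, computed with $E(z)=(1+(u-w)z)(1+(v-w)z)$. The value above
is therefore $H(u-w,v-w)=H(1+x,x+y)$. The last assertion follows because
$H$ is homogeneous of degree $n$.
\end{proof}

\end{document}
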